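\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\KP}{{\sf KP}}
\newcommand{\calh}{{\cal H}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calM}{{\cal M}}
\newcommand{\Hull}{{\rm Hull}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\RFN}{{\rm RFN}_{\Sigma_{2}}(T_{1})}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Soundness for $\omega_{1}$ without cut-elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of T.~Arai, by which the $\Sigma_{2}$-soundness of
$\KP\omega+(V=L)+(\Pi_{1}\mbox{-Collection})$ with an uncountable regular ordinal
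amounts to the existence of the values of certain collapsing functions.
Finite approximations to Skolem functions take the place of proof figures and their reductions.
\end{abstract}

\section{Introduction}\label{sect:intro}

Collapsing functions with non-recursive values were used by T.~Arai \cite{liftupZF}
to bound the countable ordinals which ${\sf ZF}+(V=L)$ proves to exist.
In \cite{omega1} he obtained such a bound for the theory $T_{1}$ below,
again with the operator controlled derivations of W.~Buchholz \cite{Buchholz92}.
In \cite{cut} he went on to characterize the $\Sigma_{2}$-soundness of $T_{1}$.
This characterization is the subject of the present paper.

Let $T_{0}$ be $\KP\omega+(V=L)$, with Foundation for all formulas, and with a constant $\omega_{1}$
of which it is only assumed that it is an ordinal above $\omega$. Put
\[
T_{1}:=T_{0}+(\Pi_{1}\mbox{-Collection})+(\omega_{1}),
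\]
where the axiom $(\omega_{1})$ says that $\omega_{1}$ is regular.
The symbol $\rho_{0}$ stands for the order type of the class of ordinals.
Let $\lambda_{0}=\rho_{0}+1$ and $\lambda_{k+1}=\omega^{\lambda_{k}}$.
Thus $\lambda_{k}$ is the $\omega_{k}(\rho_{0}+1)$ of \cite{cut}, and $\sup_{k}\lambda_{k}=\varepsilon_{\rho_{0}+1}$.

In section \ref{sect:clps} we recall the collapsing functions $\Psi_{\omega_{1}},\Psi_{\rho_{0}}$,
the height $F(x)=F_{x\cup\{\omega_{1}\}}(\rho_{0})$ of the collapsed $\Sigma_{1}$-hull of $x\cup\{\omega_{1}\}$,
and a computable set $T(\varepsilon_{\rho_{0}+1})=\bigcup_{k}T(\lambda_{k})$ of terms $a$ with values $v(a)$.
In $T_{0}$ these are partial functions with $\Sigma_{2}$ graphs. Let $A(a)$ be the $\Sigma_{2}$-formula
\[
\exists\alpha\,[\,v(a)=\alpha\land\exists\beta<\rho_{0}(\Psi_{\rho_{0}}(\alpha)=\beta)\land
\exists\beta<\omega_{1}(\Psi_{\omega_{1}}(\alpha)=\beta\land F(\beta)<\omega_{1})\,].
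\]
$\RFN$ is the schema $\forall n<\omega[{\rm Pr}_{T_{1}}(\lceil\varphi(\dot{n})\rceil)\to\varphi(n)]$
for $\Sigma_{2}$-formulas $\varphi(n)$, in which the constant $\omega_{1}$ may occur.

\begin{theorem}\label{th:main}{\rm (Arai \cite{cut})}
\begin{enumerate}
\item\label{th:main1}
Over $T_{0}$, $\RFN$ is equivalent to $\forall a\in T(\varepsilon_{\rho_{0}+1})\,A(a)$.
\item\label{th:main2}
Let $\varphi(n)$ be a $\Sigma_{2}$-formula. Then $T_{1}\vdash\forall n<\omega\,\varphi(n)$ iff for some $k<\omega$,
\[
T_{0}\vdash(\forall a\in T(\lambda_{k})\,A(a))\to\forall n<\omega\,\varphi(n).
\]
\end{enumerate}
\end{theorem}

The hard part is to derive soundness from the existence of the ordinals,
without transfinite induction along the whole of $\varepsilon_{\rho_{0}+1}$.
For this, \cite{cut} interprets $T_{1}$ in a theory of ordinals with two reflection predicates,
sets up a sequent calculus with collapsing rules, assigns ordinals to its proof figures,
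and rewrites these in the manner of Gentzen and Takeuti. We know of no other proof.

Our proof rests on three observations.
First, $(\omega_{1})$ is a $\Pi_{1}$-sentence which already follows from $A(0)$,
so nothing has to be collapsed below $\omega_{1}$.
Second, when $\delta=\Psi_{\rho_{0}}(\lambda_{k})$ exists, we can work with the set $L_{\delta}$,
and the notations in this set are ordered like an ordinal.
Third, it is enough to show that finitely many instances of Collection and Foundation
are consistent with the $\Pi_{2}$-theory of $L_{\delta}$.
We replace these instances by Skolem functions, and call a finite piece of the functions \textit{$\alpha$-good}
if it can be extended on demand, without violating an axiom, for as long as a clock runs down from $\alpha$.
One induction shows that $\Psi_{\rho_{0}}$ provides good pieces for Collection (Lemma \ref{lem:coll}).
Another shows that a function for Foundation can be added at the cost of one exponential (Lemma \ref{lem:found}).
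Herbrand's theorem then gives the consistency.

Finite approximations to Skolem functions go back to the $\varepsilon$-substitution method
of Hilbert and Ackermann \cite{Ackermann}.
The closest predecessor of our argument is J.~Avigad's analysis of $\KP\omega$ \cite{Avigad},
which uses Skolem functions and Herbrand's theorem together with recursion on notations longer than the ordinals.
Goodness is related to the large sets of Avigad and Sommer \cite{AS} and to Kripke's fulfilment \cite{Quinsey}.
The step from $\gamma$ to $\gamma+\omega^{\alpha}$ in Lemma \ref{lem:coll} is borrowed from the collapsing theorem
of \cite{Buchholz92}, and collapsing relative to a set-sized universe occurs in A.~Freund \cite{Freund}.
The easy direction, Lemma \ref{lem:lower}, is proved by Arai's argument.

The paper is arranged as follows.
Section \ref{sect:clps} contains the definitions behind Theorem \ref{th:main}, and the easy direction.
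Good conditions are introduced in section \ref{sect:cond}.
In section \ref{sect:ext} we prove the two extension lemmas and conclude the theorem.

\section{Collapsing functions and stable ordinals}\label{sect:clps}

We argue in $T_{0}$ unless another theory is named.
Basic facts on $\KP\omega$ and $L$, such as $\Sigma$-recursion and satisfaction for set structures,
are used as in \cite{Barwise}.

\subsection{Skolem hulls}

$\Hull(X)$ is the $\Sigma_{1}$-Skolem hull of $X$ in $L$, the range of the canonical partial $\Sigma_{1}$ Skolem function
on parameters from $X$. The $\Sigma_{2}$-formula $F(x)=y$ says that $\Hull(x\cup\{\omega_{1}\})$ is a set
whose ordinals have order type $y$.

An ordinal $\sigma$ is \textit{stable} if $L_{\sigma}\prec_{\Sigma_{1}}L$. This is a $\Pi_{1}$-property of $\sigma$.
For stable $\sigma$, the set $L_{\sigma}$ is closed under all functions which are $\Sigma_{1}$ without parameters,
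and it satisfies each true $\Pi_{2}$-sentence with parameters in $L_{\sigma}$.

Let $\calL_{1}$ be the language of ordinals with $<,0,+,\cdot,\xi\mapsto\omega^{\xi}$
and the predicates defined by bounded recursion, see \cite[Appendix A]{ptMahlo}.
Truth of its bounded formulas is $\Delta_{1}$.
All that we need to know besides is that G\"odel's enumeration $G$ of $L$ by the ordinals has the following properties:
$G(\xi)\subset G[\xi]$; $G[\sigma]=L_{\sigma}$ for epsilon numbers $\sigma$;
and $G(\xi)\in G(\eta)$ is a bounded relation in $\calL_{1}$.
Here $G[X]$ is the image of $X$.
It follows that each $\Delta_{0}$-statement about $G(\xi_{1}),\ldots,G(\xi_{n})$
is a bounded $\calL_{1}$-statement about $\xi_{1},\ldots,\xi_{n}$.

The \textit{$\mu$-operator} of a bounded $\calL_{1}$-formula $\theta$ sends ordinals $\vec{\xi}$
to the least $\eta$ with $\theta(\eta,\vec{\xi})$, and to $0$ if there is none. Its graph is $\Sigma_{2}$, uniformly in $\theta$.

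\begin{proposition}\label{prp:mu}
If a class $X$ of ordinals is closed under the $\mu$-operators, then $G[X]\prec_{\Sigma_{1}}L$.
In particular an epsilon number closed under the $\mu$-operators is stable.
\end{proposition}
\bprf
If a $\Delta_{0}$-formula with parameters $G(\vec{\xi})$ has a witness, then the least index of a witness
is the value of a $\mu$-operator at $\vec{\xi}$. Apply the Tarski--Vaught test.
\eprf

\subsection{Ordinals and ordinal terms}

The `ordinals' below $\varepsilon_{\rho_{0}+1}$ are represented by \textit{codes}.
A code is an ordinal, or the symbol $\rho_{0}$, or a Cantor normal form
$\omega^{\alpha_{1}}+\cdots+\omega^{\alpha_{m}}>\rho_{0}$ in codes $\alpha_{i}$.
The order and the arithmetical operations on codes are $\Delta_{1}$.
If we substitute a large enough epsilon number for $\rho_{0}$, any \textit{set} of codes is embedded in the ordinals.
Hence the laws of ordinal arithmetic hold for codes,
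and $T_{0}$ has $\Sigma$-recursion, and induction for all formulas, along every set of codes.

\begin{definition}\label{df:psi}{\rm
$\calh_{\alpha}(X)$ is the closure of $X\cup\{0,\omega_{1},\rho_{0}\}$ under $+$, $\gamma\mapsto\omega^{\gamma}$,
the $\mu$-operators, and the restrictions to arguments $\gamma<\alpha$ of the three functions
$\Psi_{\omega_{1}}$, $\Psi_{\rho_{0}}$, $F\circ\Psi_{\omega_{1}}$. For $\kappa\in\{\omega_{1},\rho_{0}\}$,
\begin{equation}\label{eq:psi}
\Psi_{\kappa}(\alpha)=\min\{\beta<\kappa:\calh_{\alpha}(\beta)\cap\kappa\subset\beta\}.
\end{equation}
}\end{definition}

In $T_{0}$ this recursion need not terminate, and we have to say which $\Sigma_{2}$-formula is meant by
$\Psi_{\kappa}(\alpha)=\beta$. It will state that a set records the computation.
For a set function $t=(t_{\omega_{1}},t_{\rho_{0}},t_{F})$ from codes to triples of ordinals,
let $\calh^{t}_{\alpha}(X)$ be the hull formed with the components of $t$ in place of the three functions.
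Call $t$ a \textit{table} if for all $\alpha\in\dom(t)$ and both $\kappa$,
\begin{gather*}
t_{\kappa}(\alpha)=\min\{\beta<\kappa:\calh^{t}_{\alpha}(\beta)\cap\kappa\subset\beta\},\\
t_{F}(\alpha)=F(t_{\omega_{1}}(\alpha)),\qquad
\calh^{t}_{\alpha}(t_{\rho_{0}}(\alpha))\cap\alpha\subset\dom(t).
\end{gather*}
Let $\Psi_{\kappa}(\alpha)=\beta$ mean that there are a stable $\sigma>\omega_{1}$ and a table $t\in L_{\sigma}$
with $t_{\kappa}(\alpha)=\beta$.
Given such a $\sigma$, the $\mu$-operators and $\Hull$ can be evaluated in $L_{\sigma}$,
so that being a table is $\Delta_{1}$ in $t$ and $\sigma$. Hence the formula is $\Sigma_{2}$.

\begin{proposition}\label{prp:table}
Each $\Psi_{\kappa}$ is a partial function, which satisfies {\rm (\ref{eq:psi})} wherever it is defined.
If $\Psi_{\rho_{0}}(\alpha)=\beta$, then $\Psi_{\rho_{0}}$ is defined on $\calh_{\alpha}(\beta)\cap\alpha$.
\end{proposition}
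\bprf
Let tables $t,t'$ agree at their common arguments below $\alpha\in\dom(t)\cap\dom(t')$.
For $\xi\leq\min\{t_{\rho_{0}}(\alpha),t'_{\rho_{0}}(\alpha)\}$ we have
$\calh^{t}_{\alpha}(\xi)=\calh^{t'}_{\alpha}(\xi)$ by induction on the generation of the hulls,
since every $\gamma<\alpha$ generated lies in both domains.
The minimum exceeds $\omega_{1}$, so $t(\alpha)=t'(\alpha)$. Thus any two tables are compatible.
By the same induction, $\calh^{t}_{\alpha}(\xi)$ for $\xi\leq t_{\rho_{0}}(\alpha)$ does not change
when $t$ is united with other tables.
This gives the proposition, and shows also that the union of a set of tables is a table.
\eprf

\begin{definition}\label{df:term}{\rm
The sets $T(\lambda_{k})$ of terms are generated as follows.
Each contains $0,\omega_{1},\rho_{0}$ and is closed under the symbols $\#,D_{0},D_{1},F$ and $f_{\theta}$,
for bounded $\calL_{1}$-formulas $\theta$. If $a\in T(\lambda_{k})$, then $\omega^{a}\in T(\lambda_{k+1})$.

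The value $v(a)$ is computed by reading $\#$ as the natural sum,
$D_{0},D_{1},F$ as $\Psi_{\omega_{1}},\Psi_{\rho_{0}},F\circ\Psi_{\omega_{1}}$,
and $f_{\theta}$ as the $\mu$-operator of $\theta$ (with value $0$ when an argument is not an ordinal).
}\end{definition}

The formula $v(a)=\alpha$ asserts a finite list of values for the subterms, so it is $\Sigma_{2}$, and so is $A(a)$.
By induction on $a\in T(\lambda_{k})$ we have $v(a)<\lambda_{k+1}$ whenever $v(a)$ is defined.
Starting from $\rho_{0}\#\omega^{0}$ we see that $\lambda_{k}$ is the value of a term in $T(\lambda_{k+1})$.

\begin{remark}{\rm
In \cite{cut} the $\mu$-clause for the hulls names the language $\{\in\}$,
while the terms and their applications use the language of ordinals.
We follow the latter, so that formulas of set theory are read through $G$.
This agrees with \cite{omega1}, where the hulls are closed under $\Sigma_{1}$-definability.

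No particular $\Sigma_{2}$-formula for $\Psi_{\kappa}$ is written out in \cite{cut}, and our choice is immaterial.
We use only Proposition \ref{prp:table} and, in Lemma \ref{lem:lower}, that in $T_{1}$ the formula holds of
the ordinal (\ref{eq:psi}) once the three functions are defined below $\alpha$.
Any $\Sigma_{2}$-formalization of the recursion with these two properties will do.
}\end{remark}

The hard direction needs only the next two lemmas about the collapsing functions.

\begin{lemma}\label{lem:psi}
Write $\Psi=\Psi_{\rho_{0}}$, and suppose that $\Psi(\beta)$ is defined.
\begin{enumerate}
\item\label{lem:psi1} $\Psi(\beta)$ is a stable ordinal above $\omega_{1}$.
\item\label{lem:psi2} If $\alpha\leq\beta$ and $\Psi(\alpha)$ is defined, then $\Psi(\alpha)\leq\Psi(\beta)$.
\item\label{lem:psi3} If $\alpha<\beta$ and $\alpha\in L_{\Psi(\beta)}$, then $\Psi(\alpha)$ is defined and $\Psi(\alpha)<\Psi(\beta)$.
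\end{enumerate}
\end{lemma}
\bprf
Let $\sigma=\Psi(\beta)$, so that $\calh_{\beta}(\sigma)\cap\rho_{0}=\sigma$.
Then $\sigma>\omega_{1}$ is an epsilon number closed under the $\mu$-operators, and Proposition \ref{prp:mu} gives the first item.
The second follows from $\calh_{\alpha}(\sigma)\subset\calh_{\beta}(\sigma)$.
A code $\alpha\in L_{\sigma}$ is built from $\rho_{0}$ and ordinals below $\sigma$ by $+$ and $\gamma\mapsto\omega^{\gamma}$,
so $\alpha\in\calh_{\beta}(\sigma)$.
If $\alpha<\beta$, then $\Psi(\alpha)$ is defined by Proposition \ref{prp:table}, and lies in $\calh_{\beta}(\sigma)\cap\rho_{0}$.
\eprf

\begin{lemma}\label{lem:reg}
If $\Psi_{\omega_{1}}(0)$ is defined, then $\omega_{1}$ is regular.
\end{lemma}
\bprf
Let $x=\Psi_{\omega_{1}}(0)$ and $X=\calh_{0}(x)\cap\rho_{0}$, so that $X\cap\omega_{1}=x<\omega_{1}$.
Then $x$ is an epsilon number, for otherwise $x=\omega^{\xi}+\eta\in X$ with $\xi,\eta<x$.
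So is $\omega_{1}$, for otherwise $\mu$-operators find $\xi,\eta\in X\cap\omega_{1}$ with $\omega_{1}=\omega^{\xi}+\eta<x$.
Thus $G[x]=L_{x}$ and $G[\omega_{1}]=L_{\omega_{1}}$.

Let $N=G[X]\prec_{\Sigma_{1}}L$. The least index of an element of $N$ is in $X$, and hence $N\cap\omega_{1}=x$.
Also $\omega_{1}\in N$, since `$G(\zeta)$ is the set of ordinals in $G[\omega_{1}]$' is bounded in $\zeta$ and $\omega_{1}$.
If there were a cofinal map $f:\xi\to\omega_{1}$ with $\xi<\omega_{1}$, there would be one in $N$.
Then $\xi<x$, so $\xi\subset N$, and the range of $f$ is included in $N\cap\omega_{1}=x$, a contradiction.
\eprf

\subsection{Existence of the ordinals in $T_{1}$}

\begin{lemma}\label{lem:lower}
For each $k$, $T_{1}\vdash\forall a\in T(\lambda_{k})\,A(a)$. This fact is provable in $T_{0}$.
\end{lemma}
\bprf
Argue in $T_{1}$. Pairing gives $\Sigma_{2}$-Collection.
Collecting witnesses for $\exists y(\theta(x,y)\lor\forall z\,\lnot\theta(x,z))$ with $\theta\in\Delta_{0}$ gives $\Sigma_{1}$-Separation.
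Hence we have $\Sigma_{2}$-Replacement and $\Sigma_{2}$-recursion on $\omega$.
For infinite $x<\omega_{1}$, $\Hull(x\cup\{\omega_{1}\})$ is therefore a set and a surjective image of $x$,
and $F(x)<\omega_{1}$ by regularity.

Let $D(\alpha)$ say that $\Psi_{\omega_{1}}(\alpha)$ and $\Psi_{\rho_{0}}(\alpha)$ are defined.
We show that $D$ is progressive. Assume $\forall\gamma<\alpha\,D(\gamma)$, and let $\xi<\kappa\in\{\omega_{1},\rho_{0}\}$.
The elements of $\calh_{\alpha}(\xi)$ are the values of finite expressions in ordinals below $\xi$ and countably many symbols,
where an inadmissible application counts as $0$. Evaluation is a total $\Sigma_{2}$-function.
So $\calh_{\alpha}(\xi)$ is a set and a surjective image of $\max\{\xi,\omega\}$,
and the least ordinal $\xi^{*}\supset\calh_{\alpha}(\xi)\cap\kappa$ is below $\kappa$.
The map $\xi\mapsto\xi^{*}$ is $\Sigma_{2}$, and
$\beta=\sup\{\xi,\xi^{*},\xi^{**},\ldots\}<\kappa$ satisfies $\calh_{\alpha}(\beta)\cap\kappa\subset\beta$.
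For $\alpha=0$ and $\kappa=\rho_{0}$ this shows, by Proposition \ref{prp:mu}, that the stable ordinals are unbounded.

Now let $\beta_{\kappa}$ be the least $\beta$ with $\calh_{\alpha}(\beta)\cap\kappa\subset\beta$.
By Collection and Separation there is a set of tables whose domains cover $\calh_{\alpha}(\beta_{\rho_{0}})\cap\alpha$.
Restrict its union to arguments below $\alpha$,
and add the value $(\beta_{\omega_{1}},\beta_{\rho_{0}},F(\beta_{\omega_{1}}))$ at $\alpha$.
The result is a table, and it lies in $L_{\sigma}$ for some stable $\sigma>\omega_{1}$. Thus $D(\alpha)$.

Transfinite induction up to $\lambda_{j}$ is provable for every formula, by Gentzen's argument \cite{Gentzen43}.
For $j=0$ it is Foundation. If $\varphi$ is progressive, then so is
\[
\varphi'(\alpha):\Leftrightarrow
\forall\gamma\,[\forall\beta<\gamma\,\varphi(\beta)\to\forall\beta<\gamma+\omega^{\alpha}\,\varphi(\beta)],
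\]
and induction for $\varphi'$ up to $\lambda_{j}$ yields $\varphi'(\lambda_{j})$, hence $\forall\beta<\lambda_{j+1}\,\varphi(\beta)$.
So we obtain $\forall\alpha<\lambda_{k+1}\,D(\alpha)$.
By induction on terms, each $a\in T(\lambda_{k})$ has a value below $\lambda_{k+1}$, and $A(a)$ follows.

These $T_{1}$-proofs are constructed primitive recursively from $k$, which gives the last assertion.
\eprf

\section{Finite conditions}\label{sect:cond}

From now on we work in $T_{0}$. The hard direction of Theorem \ref{th:main} will come from the following lemma.

\begin{lemma}\label{lem:main}
Let $\Gamma$ be a finite set of instances of $\Pi_{1}$-Collection and Foundation, containing $m$ quantifiers in all.
Suppose that $\delta=\Psi_{\rho_{0}}(\lambda_{m+3})$ is defined.
Then $\Gamma$ is consistent with the set of $\Pi_{2}$-sentences true in $(L_{\delta},\in,\omega_{1})$.
\end{lemma}

Fix such $\Gamma,m,\delta$, and write $\Psi=\Psi_{\rho_{0}}$.
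By a \textit{level} we mean a set $L_{\sigma}$ with $\sigma$ stable and $\omega_{1}<\sigma\leq\delta$.
Levels are transitive, and closed under finite sets, the rank function $\rk$ and the arithmetic of codes.
Let $O$ be the set of codes in $L_{\delta}$.
By Lemma \ref{lem:psi}, $\Psi(\gamma)$ is defined and $L_{\Psi(\gamma)}$ is a level for each $\gamma\leq\lambda_{m+3}$ in $O$.
All transfinite recursions and inductions below run along the set $O$.

\subsection{Skolem functions}\label{subsec:skolem}

We embed the theory of Lemma \ref{lem:main} in a universal theory, in three steps.
A quantifier $\forall$ is read as $\lnot\exists\lnot$.

\medskip\noindent
{\bf True sentences}.
Call a formula \textit{simple} if it is built from $\Sigma_{1}$-formulas by connectives and bounded quantifiers.
Expand $(L_{\delta},\in,\omega_{1})$ to a structure $\calM$ as follows.
For each simple formula $\exists y\,\chi(y,\vec{z})$, add the function $h(\vec{z})$ which returns the $<_{L}$-least witness in $L_{\delta}$,
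or $\emptyset$ if there is none.
Every level is closed under $h$: by stability if the formula is $\Sigma_{1}$, and by transitivity if the quantifier is bounded.

Let $U_{0}$ be the set of universal sentences true in $\calM$.
By induction, each simple formula $\chi$ is equivalent in $U_{0}$ to an open formula $\chi^{\circ}$,
because the universal closure of $\chi^{\circ}(y,\vec{z})\to\chi^{\circ}(h(\vec{z}),\vec{z})$ is in $U_{0}$.
Hence $U_{0}$ proves each $\Pi_{2}$-sentence true in $L_{\delta}$.

\medskip\noindent
{\bf Collection}.
For each instance of Collection in $\Gamma$, with a $\Pi_{1}$-formula $\theta(x,y,\vec{z})$, consider the simple formula
\[
C(u,\vec{z},b,y):\equiv(b\in u\land\lnot\theta(b,y,\vec{z}))\lor\forall x\in u\,\exists w\in b\,\theta(x,w,\vec{z}).
\]
Add a new function symbol $c$ and the universal closure of $C^{\circ}(u,\vec{z},c(u,\vec{z}),y)$.
This axiom says that $c(u,\vec{z})$ is either an element of $u$ without a witness, or a set which collects witnesses for all of $u$.
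So it implies the instance. Let $U_{1}$ be the resulting theory.

\medskip\noindent
{\bf Foundation}.
A \textit{foundation step} adds to a theory a new function symbol $g$ and the universal closure of
\begin{equation}\label{eq:found}
\chi(x,\vec{z})\to\chi(g(\vec{z}),\vec{z})\land x\notin g(\vec{z}),
\end{equation}
where $\chi$ is an open formula in the language of that theory.
The step makes $\exists x\,\chi(x,\vec{z})$ equivalent to an open formula,
and it yields Foundation for $\chi$, since $g(\vec{z})$ is an $\in$-minimal witness if there is a witness.
Treating the quantifiers in the instances of Foundation from the inside out,
we pass from $U_{1}$ in at most $m$ foundation steps to a theory which proves $\Gamma$.
It remains to show that this theory is consistent.

\subsection{Good conditions}

Let $U$ be $U_{1}$ or a theory obtained from it by foundation steps.
Its function symbols and axioms outside $U_{0}$ are called \textit{new}. Symbols are coded by natural numbers.

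A \textit{query} is an expression $f(\vec{a})$ with $f$ a new symbol and $\vec{a}\in L_{\delta}$.
A \textit{condition} is a finite function $p$ from queries to $L_{\delta}$.
Let $M(p)$ be the least level which has $p$ as an element.
It is the least level containing all arguments and values in $p$, so $p\subset q$ implies $M(p)\subset M(q)$.

A closed term with parameters from $L_{\delta}$ is evaluated from the inside out,
using $\calM$ for the old symbols and $p$ for the new ones.
It has no value if a query outside $\dom(p)$ is met.
An open sentence is \textit{true} [\textit{false}] \textit{under} $p$ if all its terms have values and it comes out true [false].
This persists when $p$ is extended.

\begin{definition}\label{df:good}{\rm
\begin{enumerate}
\item
$p$ is \textit{correct} for $U$ if no instance of a new axiom with parameters from $M(p)$ is false under $p$.
\item
By recursion on $\alpha\in O$: $p$ is \textit{$\alpha$-good} for $U$ if it is correct, and
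for every code $\beta<\alpha$ in $M(p)$ and every query $e$ in $M(p)$
there is a $\beta$-good $q\supset p$ with $e\in\dom(q)$.
\item
$U$ is \textit{$\alpha$-good} if the empty condition is $\alpha$-good for $U$.
\end{enumerate}
}\end{definition}

The recursion defines a sequence of subsets of $L_{\delta}$ from set parameters, so it is available in $T_{0}$.
Directly from the definition, an $\alpha$-good condition is $\alpha'$-good for every $\alpha'\leq\alpha$ in $O$.

\begin{lemma}\label{lem:herbrand}
If $U$ is $\omega$-good, then $U$ is consistent.
\end{lemma}
\bprf
Herbrand's theorem, which is provable in primitive recursive arithmetic, states that an inconsistent universal theory
has a finite set of closed instances of its axioms which is contradictory in quantifier-free logic with equality,
see \cite[Section 4.3]{Shoenfield}. So it suffices to satisfy any finite set of closed instances.

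List the terms occurring in them as $s_{1},\ldots,s_{l}$, each after its subterms.
We choose $\emptyset=p_{0}\subset\cdots\subset p_{l}$ so that $p_{i}$ is $(l-i)$-good
and gives $s_{1},\ldots,s_{i}$ values in $M(p_{i})$.
If $s_{i+1}$ begins with an old symbol, take $p_{i+1}=p_{i}$; levels are closed under the functions of $\calM$.
Otherwise $s_{i+1}$ evaluates to a query in $M(p_{i})$, and Definition \ref{df:good} provides $p_{i+1}$.

Expand $\calM$ by $p_{l}$, giving the value $\emptyset$ to all remaining queries.
The instances of axioms in $U_{0}$ hold in any expansion of $\calM$,
and the given instances of new axioms hold because $p_{l}$ is correct.
\eprf

\section{Extensions of finite conditions}\label{sect:ext}

\subsection{Collection}

Two values of $\Psi$ are kept in hand.
The smaller one bounds the answers given so far, and below the larger one these answers cannot be refuted.

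\begin{lemma}\label{lem:coll}
$U_{1}$ is $\lambda_{m+2}$-good.
\end{lemma}
\bprf
We show by induction on $\alpha\in O$ that $p$ is $\alpha$-good if there is a $\gamma\in O$
with $\gamma+\omega^{\alpha}\leq\lambda_{m+3}$ such that
\begin{description}
\item[(c1)] $p,\gamma\in L_{\Psi(\gamma)}$;
\item[(c2)] if $p$ gives a query $c(u,\vec{z})$ the value $b$, then the corresponding formula
$C(u,\vec{z},b,y)$ holds in $L_{\delta}$ for all $y\in L_{\Psi(\gamma+\omega^{\alpha})}$.
\end{description}
The lemma is the case $p=\emptyset$, $\gamma=0$, $\alpha=\lambda_{m+2}$.

We use the monotonicity of $\Psi$, Lemma \ref{lem:psi}.\ref{lem:psi2}, without mention.
Since $M(p)\subset L_{\Psi(\gamma)}\subset L_{\Psi(\gamma+\omega^{\alpha})}$, $p$ is correct by (c2).
Let $\beta<\alpha$ and $e=c(u,\vec{z})$ be in $M(p)$.
If $e\in\dom(p)$, then $p$ itself is $\beta$-good by the induction hypothesis with the same $\gamma$.
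Otherwise put $\sigma=\Psi(\gamma+\omega^{\beta})$.

\medskip\noindent
{\bf Case 1}. Some $x\in u$ has no $y\in L_{\sigma}$ with $\theta(x,y,\vec{z})$.

Let $q=p\cup\{(e,x)\}$. By transitivity $x\in L_{\Psi(\gamma)}$.
The first disjunct of $C(u,\vec{z},x,y)$ holds for all $y\in L_{\sigma}$.
So (c1) and (c2) hold for $q,\gamma,\beta$, and $q$ is $\beta$-good.

\medskip\noindent
{\bf Case 2}. Every $x\in u$ has such a $y\in L_{\sigma}$.

Let $q=p\cup\{(e,L_{\sigma})\}$ and $\gamma'=\gamma+\omega^{\beta}+1$.
We have $\gamma+\omega^{\beta},\gamma'\in L_{\Psi(\gamma)}\subset L_{\Psi(\gamma')}$,
and so $\sigma<\Psi(\gamma')$ by Lemma \ref{lem:psi}.\ref{lem:psi3}. This gives (c1) for $q,\gamma'$.
The new value satisfies the second disjunct of $C$,
and the old values satisfy (c2) for $\gamma',\beta$ since $\gamma'+\omega^{\beta}<\gamma+\omega^{\alpha}$.
So $q$ is $\beta$-good.
\eprf

\subsection{Foundation}

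Let $\Lambda=\rho_{0}+1$. To answer a query for the symbol $g$ in (\ref{eq:found}), we look ahead for a witness,
and demand more goodness for a witness of larger rank. We take one of least rank.
A smaller witness cannot turn up later, because it would have qualified already.

\begin{lemma}\label{lem:found}
Let $U'$ be obtained from $U$ by a foundation step, and let $\alpha\in O$.
If $U$ is $\Lambda^{\alpha}$-good, then $U'$ is $\alpha$-good.
\end{lemma}
\bprf
Let $g$ and $\chi$ be as in (\ref{eq:found}).
Below $p,q,q'$ are conditions for $U$, and their goodness refers to $U$,
while $r,r'$ are conditions which answer only queries for $g$.
We show by induction on $\alpha\in O$ that $p\cup r$ is $\alpha$-good for $U'$ if there is a code $\gamma$ such that
\begin{description}
\item[(f1)] $r,\gamma\in M(p)$;
\item[(f2)] $p$ is $(\gamma+\Lambda^{\alpha})$-good;
\item[(f3)] $q\cup r$ is correct for $U'$ whenever $q\supset p$ is $\gamma$-good.
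\end{description}
The lemma is the case $p=r=\emptyset$, $\gamma=0$.
There (f3) holds since no instance of (\ref{eq:found}) has a truth value as long as $r=\emptyset$.

By (f2) and (f3) $p\cup r$ is correct, and by (f1) $M(p\cup r)=M(p)$.
Let a code $\beta<\alpha$ and a query $e$ in $M(p)$ be given.

\medskip\noindent
{\bf Case 1}. $e$ is a query for $U$, or $e\in\dom(r)$.

The code $\gamma+\Lambda^{\beta}$ is in $M(p)$ and below $\gamma+\Lambda^{\alpha}$.
By (f2) there is a $(\gamma+\Lambda^{\beta})$-good $q\supset p$ with $e\in\dom(q\cup r)$; take $q=p$ if $e\in\dom(r)$.
Then (f1)--(f3) hold for $q,r,\gamma,\beta$, and $q\cup r$ is $\beta$-good.

\medskip\noindent
{\bf Case 2}. $e=g(\vec{a})\notin\dom(r)$.

For $\xi\leq\Lambda$ in $O$ put $\gamma_{\xi}=\gamma+\Lambda^{\beta}\cdot\xi$.
Call a pair $(q,b)$ a \textit{candidate} if
\[
q\supset p,\quad b\in M(q),\quad \chi(b,\vec{a})\mbox{ is true under }q,\quad q\mbox{ is }\gamma_{\rk(b)+1}\mbox{-good}.
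\]
If there are candidates, choose one with $\xi:=\rk(b)$ least.
If there are none, let $q=p$, $b=\emptyset$ and $\xi=\rho_{0}$.
In both cases $q$ is $\gamma_{\xi+1}$-good, in the second by (f2) and
$\gamma_{\rho_{0}+1}=\gamma+\Lambda^{\beta+1}\leq\gamma+\Lambda^{\alpha}$.
In both cases there is no candidate $(q',x)$ with $\rk(x)<\xi$.

Let $r'=r\cup\{(e,b)\}$. It suffices to check (f1)--(f3) for $q,r',\gamma_{\xi},\beta$,
for then $q\cup r'$ is $\beta$-good by the induction hypothesis.
We have (f1) since $r,e,\gamma,\beta,b,\xi\in M(q)$, and (f2) since $\gamma_{\xi}+\Lambda^{\beta}=\gamma_{\xi+1}$.

For (f3), let $q'\supset q$ be $\gamma_{\xi}$-good, and suppose that $q'\cup r'$ is not correct.
As $q'$ is $\gamma$-good, $q'\cup r$ is correct, and $M(q'\cup r')=M(q'\cup r)=M(q')$.
So the false instance must use the query $e$. It is therefore
\[
\chi(x,\vec{a})\to\chi(g(\vec{a}),\vec{a})\land x\notin g(\vec{a})
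\]
for some $x\in M(q')$, and $\chi(x,\vec{a})$ is true under $q'$.
We claim that $\rk(x)<\xi$. This is trivial if $\xi=\rho_{0}$.
Otherwise $\chi(b,\vec{a})$ is true under $q'$, so the instance can be false only because $x\in b$.
Now $\gamma_{\rk(x)+1}\leq\gamma_{\xi}$, and hence $q'$ is $\gamma_{\rk(x)+1}$-good.
Thus $(q',x)$ is a candidate with $\rk(x)<\xi$, a contradiction.
\eprf

\subsection{Conclusion of the proof}

{\bf Proof} of Lemma \ref{lem:main}.\hspace{2mm}
For $j\geq2$ we have $\lambda_{0}\cdot\lambda_{j}=\lambda_{j}$, and hence
$\Lambda^{\lambda_{j}}\leq\omega^{\lambda_{0}\cdot\lambda_{j}}=\lambda_{j+1}$.
By Lemmas \ref{lem:coll} and \ref{lem:found}, the theory reached from $U_{1}$ after $i\leq m$ foundation steps
is $\lambda_{m+2-i}$-good. So the final theory of subsection \ref{subsec:skolem} is $\omega$-good,
and it is consistent by Lemma \ref{lem:herbrand}.
It proves $\Gamma$ and all $\Pi_{2}$-sentences true in $L_{\delta}$.
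\eprf

\noindent
{\bf Proof} of Theorem \ref{th:main}.\hspace{2mm}
By Lemma \ref{lem:lower}, $T_{0}$ proves that each $A(a)$ is provable in $T_{1}$.
Since $A$ is $\Sigma_{2}$, $\RFN$ implies $\forall a\in T(\varepsilon_{\rho_{0}+1})\,A(a)$.
The same lemma gives the `if' part of Theorem \ref{th:main}.\ref{th:main2}.

For the converses, let $\varphi$ be a $\Sigma_{2}$-formula and argue in $T_{0}$.
Suppose that a $T_{1}$-proof of $\varphi(\dot{n})$ is given.
Let $\Gamma$ consist of the instances of Collection and Foundation used in it,
$\Delta_{0}$-Collection being a case of $\Pi_{1}$-Collection, and let $m$ be the number of quantifiers in $\Gamma$.
We show that
\begin{equation}\label{eq:final}
(\forall a\in T(\lambda_{m+4})\,A(a))\to\varphi(n).
\end{equation}
Assume the premise. Then $\omega_{1}$ is regular by $A(0)$ and Lemma \ref{lem:reg},
and $\delta=\Psi_{\rho_{0}}(\lambda_{m+3})$ is defined, since $\lambda_{m+3}$ is the value of a term in $T(\lambda_{m+4})$.
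The other axioms of $T_{1}$ are $\Pi_{2}$-sentences true in $L_{\delta}$.
Indeed Extensionality, Pair, Union, Infinity and $\Delta_{0}$-Separation hold at every limit stage of $L$ above $\omega$,
while $V=L$, $\omega<\omega_{1}$ and $(\omega_{1})$ are true and $\delta>\omega_{1}$ is stable.
If $\varphi(n)$ were false, then by stability $\lnot\varphi(\dot{n})$ would also be a $\Pi_{2}$-sentence true in $L_{\delta}$.
The given proof would then contradict Lemma \ref{lem:main}. This proves (\ref{eq:final}).

Since the proof and $n$ were arbitrary, $\forall a\in T(\varepsilon_{\rho_{0}+1})\,A(a)$ implies $\RFN$,
and Theorem \ref{th:main}.\ref{th:main1} follows.
Finally let a $T_{1}$-proof of $\forall n<\omega\,\varphi(n)$ be fixed.
It yields proofs of all $\varphi(\dot{n})$ with one and the same $\Gamma$, and so with one standard number $m$.
By (\ref{eq:final}), the `only if' part of Theorem \ref{th:main}.\ref{th:main2} holds with $k=m+4$.
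\eprf

\begin{thebibliography}{99}

\bibitem{Ackermann} W. Ackermann, Zur Widerspruchsfreiheit der Zahlentheorie,
Math. Ann. 117 (1940), 162--194.

\bibitem{ptMahlo} T. Arai, Proof theory for theories of ordinals I: recursively Mahlo ordinals,
Ann. Pure Appl. Logic 122 (2003), 1--85.

\bibitem{liftupZF} T. Arai, Lifting proof theory to the countable ordinals: Zermelo-Fraenkel set theory,
Jour. Symb. Logic 79 (2014), 325--354.

\bibitem{omega1} T. Arai, $\omega_{1}$ under $\Pi_{1}$-Collection, arXiv:1508.01547.

\bibitem{cut} T. Arai, Cut-elimination for $\omega_{1}$, arXiv:1801.10025.

\bibitem{Avigad} J. Avigad, An ordinal analysis of admissible set theory using recursion on ordinal notations,
Jour. Math. Logic 2 (2002), 91--112.

\bibitem{AS} J. Avigad and R. Sommer, A model-theoretic approach to ordinal analysis,
Bull. Symb. Logic 3 (1997), 17--52.

\bibitem{Barwise} J. Barwise, Admissible Sets and Structures, Springer, 1975.

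\bibitem{Buchholz92} W. Buchholz, A simplified version of local predicativity,
in P. Aczel, H. Simmons and S. S. Wainer (eds.), Proof Theory, Cambridge UP, 1992, pp. 115--147.

\bibitem{Freund} A. Freund, A higher Bachmann-Howard principle, arXiv:1704.01662.

\bibitem{Gentzen43} G. Gentzen, Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten Induktion
in der reinen Zahlentheorie, Math. Ann. 119 (1943), 140--161.

\bibitem{Quinsey} J. E. Quinsey, Some Problems in Logic: Applications of Kripke's Notion of Fulfilment,
arXiv:1904.10540.

\bibitem{Shoenfield} J. R. Shoenfield, Mathematical Logic, Addison-Wesley, 1967.

\end{thebibliography}
\end{document}
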